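# A short proof of squared-gradient saturation on compact Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffe, Duca and Parada proved that finitely many trigonometric functions of an isometric embedding of a compact manifold generate a dense cone under $f\mapsto|\nabla f|^2$. We give a short, self-contained proof of their theorem in its strongest form: the cone contains every trigonometric polynomial. Once three explicit frequencies have been obtained, one fixed recurrence gives all the others. We also reduce the number of generators from $3^n$ to $O(n^3)$, where $n$ is the embedding dimension. A different choice of at most $18d+5$ generators works on any closed Riemannian $d$-manifold, without Nash's theorem.

## 1. Introduction

Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of dimension $d\ge1$. Write

$$
B(f,h)=g(\nabla f,\nabla h),\qquad Q(f)=B(f,f).
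$$

For a vector space $E\subset C^\infty(M;\mathbb R)$, set

$$
H_0=E,\qquad H_{j+1}=\Big\{h_0+\sum_{i=1}^rQ(h_i):\ r\in\mathbb N,\ h_0,\dots,h_r\in H_j\Big\},\qquad H(E)=\bigcup_{j\ge0}H_j .
$$

**Theorem 1** (Buffe–Duca–Parada [BDP, Theorems 1.1 and 1.3]). *Let $\Theta:M\to\mathbb R^n$ be any smooth isometric embedding, let $\theta=\Theta/\|\Theta\|_{L^\infty}$, and let*

$$
E=\operatorname{span}_{\mathbb R}\{\cos(k\cdot\theta),\ \sin(k\cdot\theta):\ k\in\{-1,0,1\}^n\}.
$$

*Then $H(E)$ contains $\operatorname{span}_{\mathbb R}\{\cos(k\cdot\theta),\sin(k\cdot\theta):k\in\mathbb Z^n\}$ and is dense in $C^\infty(M;\mathbb R)$.*

Such an embedding always exists by Nash's theorem [N].

### Previous work

Density statements of this kind underlie the small-time bilinear control of Schrödinger equations [DN, CP, BP], where $\dim E$ is the number of control potentials. Versions were proved for tori by Duca and Nersesyan [DN], for the two-sphere by Chambrion and Pozzoli [CP], and for compact normal homogeneous spaces by Parada [P].

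To my knowledge, the only previous proof of Theorem 1 is that of [BDP]. It exhausts $\mathbb Z^n$ by the cubes $|k|_\infty\le L$ and requires:

- an auxiliary space of functions whose squared gradients are available with both signs (Proposition 3.2);
- an induction on the size of the support of a frequency (Lemma 3.5);
- a two-case argument for $L=2$, with an average over sign patterns (Lemma 3.6);
- another two-case argument for $L=3$ (Lemma 3.7);
- a further induction for $L\ge4$ (Lemma 3.8);
- Nachbin's approximation theorem.

The authors note in Remark 3.9 that they did not find a unified treatment of $L\ge2$.

### What is new

The proof in Section 2 needs none of the items above. Its main observation is that, in every dimension and up to symmetry, only the frequencies

$$
2e_1,\qquad 2e_1+2e_2,\qquad 2e_1+e_2
$$

need individual attention. Indeed, if $\ell_1\ge2$, then subtracting any of $e_1$, $2e_1$, $2e_1\pm e_j$ ($j\ge 2$) from $\ell$ lowers the norm $|\ell|_1=\sum_j|\ell_j|$. These fixed shifts suffice to generate $\ell$. The three special frequencies and the induction step are all instances of one rule, Lemma 2.

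I keep three ideas from [BDP]: the constancy of $\sum_jQ(\theta_j)$, the recovery of signs by polarization, and their identity (3.4), read here as a second difference. The three special frequencies also appear in their Remark 3.9, as an example in $\mathbb Z^2$. No result of [BDP] is assumed.

Section 3, which is not needed for Theorem 1, gives two improvements of the bound $\dim E\le3^n$ of [BDP]. Recall that the general bounds for $n$ are quadratic in $d$.

**Theorem 2.** *Theorem 1 remains true if $E$ is defined using only those $k\in\{-1,0,1\}^n$ with at most three nonzero entries. This space has dimension at most $1+2n+4\binom n2+8\binom n3$.*

**Theorem 3.** *There is a space $E\subset C^\infty(M;\mathbb R)$ with $\dim E\le18d+5$ such that $H(E)$ is dense in $C^\infty(M;\mathbb R)$.*

## 2. Proof of Theorem 1

### Notation

Since $tQ(f)=Q(\sqrt t f)$ for $t\ge0$, induction shows that the $H_j$ form an increasing sequence of convex cones. So $H=H(E)$ is a convex cone, and $Q(H)\subset H$.

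Extend $B$ complex-bilinearly, and consider the complex vector space

$$
W=\{f\in C^\infty(M;\mathbb C):\ \operatorname{Re}(zf)\in H\text{ for all }z\in\mathbb C\}.
$$

It is closed under conjugation, and

$$
B(f,\bar f)=Q(\operatorname{Re}f)+Q(\operatorname{Im}f)\in H\qquad\text{for }f\in W. \tag{1}
$$

Put $\chi_k=e^{\mathrm i k\cdot\theta}$ and $\Lambda=\{k\in\mathbb Z^n:\chi_k\in W\}$. We are given $\{-1,0,1\}^n\subset\Lambda$. The first assertion of the theorem is that $\Lambda=\mathbb Z^n$.

For $p,q\in\mathbb R^n$, define the functions $G(p,q)=B(p\cdot\theta,q\cdot\theta)$ and $G(p)=G(p,p)$ on $M$. By the chain rule,

$$
B(\chi_p,\chi_q)=-G(p,q)\,\chi_{p+q}. \tag{2}
$$

If $\xi_1,\dots,\xi_d$ is an orthonormal basis of $T_xM$, then $G(w)(x)=\sum_\alpha(w\cdot D\theta(\xi_\alpha))^2$. As $\Theta$ is isometric, every orthogonal basis $w_1,\dots,w_n$ of $\mathbb R^n$ therefore satisfies

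$$
\sum_{j=1}^n\frac{G(w_j)}{|w_j|^2}=\sum_{\alpha=1}^d|D\theta(\xi_\alpha)|^2=\frac d{\|\Theta\|_{L^\infty}^2}=:c>0. \tag{3}
$$

### The rule for generating frequencies

**Lemma 1.** *If $p,q\in\Lambda$, then $B(\chi_p,\chi_q)\in W$.*

*Proof.* By (1) and (2), $G(k)\in H$ for $k\in\Lambda$. Also $-c\in E$. So (3), applied to the standard basis, shows that $H$ contains

$$
-G(e_i)=-c+\sum_{m\ne i}G(e_m),\qquad
\pm2G(e_i,e_j)=-c+G(e_i\pm e_j)+\sum_{m\ne i,j}G(e_m)\quad(i\ne j).
$$

Thus $\pm G(e_i,e_j)\in H$ for all $i,j$. By bilinearity, $-G(k)\in H$ for every $k$.

Now let $z\in\mathbb C$ and apply (1) to $f=z\chi_p+\bar\chi_q\in W$:

$$
2\operatorname{Re}\big(zB(\chi_p,\chi_q)\big)=B(f,\bar f)-|z|^2G(p)-G(q)\in H.\qquad\square
$$

Given $\ell\in\mathbb Z^n$, call a point $p\in\mathbb Z^n$ *good for $\ell$* if $p\in\{0,\ell\}$, or if both $p$ and $\ell-p$ lie in $\Lambda$. A *progression with step $w$* is a triple $(p-w,\,p,\,p+w)$.

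**Lemma 2.** *If there are $n$ progressions of points good for $\ell$ whose steps form an orthogonal basis of $\mathbb R^n$, then $\ell\in\Lambda$.*

*Proof.* By (2),

$$
F(p):=B(\chi_p,\chi_{\ell-p})=\big(G(p)-G(p,\ell)\big)\chi_\ell .
$$

We have $F(p)\in W$ at every good point, by Lemma 1 and because $F(0)=F(\ell)=0$. Since $F$ is a quadratic polynomial in $p$, a progression of good points with step $w$ gives

$$
2G(w)\chi_\ell=F(p+w)-2F(p)+F(p-w)\in W.
$$

Divide by $2|w|^2$ and sum over the $n$ steps. By (3), $c\chi_\ell\in W$. $\square$

### Three frequencies

Note that $n\ge2$, since $M$ does not embed in $\mathbb R$. Put $s=e_1+e_2$. Apply Lemma 2 to the following three values of $\ell$, in order. The cube $\{-1,0,1\}^n$ is invariant under permutations and sign changes of $e_1,\dots,e_n$, so each conclusion also holds after any such relabelling.

| $\ell$ | step | the three points $p$ | the points $\ell-p$ |
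|---|---|---|---|
| $2e_1$ | $e_1$ | $0,\ e_1,\ \ell$ | the same, reversed |
| | $e_j\ (j\ge2)$ | $e_1-e_j,\ e_1,\ e_1+e_j$ | the same, reversed |
| $2s$ | $e_1+e_2$ | $0,\ s,\ \ell$ | the same, reversed |
| | $e_1-e_2$ | $2e_2,\ s,\ 2e_1$ | the same, reversed |
| | $e_j\ (j\ge3)$ | $s-e_j,\ s,\ s+e_j$ | the same, reversed |
| $2e_1+e_2$ | $e_1$ | $0,\ e_1,\ 2e_1$ | $\ell,\ s,\ e_2$ |
| | $e_2$ | $-e_2,\ 0,\ e_2$ | $2s,\ \ell,\ 2e_1$ |
| | $e_j\ (j\ge3)$ | $e_1-e_j,\ e_1,\ e_1+e_j$ | $s+e_j,\ s,\ s-e_j$ |

In each block, every listed point other than $\ell$ lies in the cube or was obtained from an earlier block. So all these points are good, and

$$
\pm2e_i\in\Lambda,\qquad \pm2e_i\pm e_j\in\Lambda\qquad(i\ne j,\text{ all choices of signs}). \tag{4}
$$

### All frequencies

We prove $\ell\in\Lambda$ by induction on $|\ell|_1$. If $\ell\in\{-1,0,1\}^n$, there is nothing to prove. Otherwise, relabel so that $\ell_1\ge2$, and take the progressions

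$$
(0,\ e_1,\ 2e_1),\qquad(2e_1-e_j,\ 2e_1,\ 2e_1+e_j)\quad(2\le j\le n).
$$

Their steps are $e_1,\dots,e_n$. Each nonzero point $p$ listed lies in $\Lambda$, being either $e_1$ or one of the vectors (4). It also satisfies $|\ell-p|_1\le|\ell|_1-1$, so $\ell-p\in\Lambda$ by induction. Lemma 2 gives $\ell\in\Lambda$. Hence $\Lambda=\mathbb Z^n$.

### Density

Let $f\in C^\infty(M;\mathbb R)$. The map $\theta$ embeds $M$ as a compact submanifold of $(-\pi,\pi)^n$. Using submanifold charts and a partition of unity, write $f=\varphi\circ\theta$ with $\varphi\in C_c^\infty((-\pi,\pi)^n;\mathbb R)$. The periodic extension of $\varphi$ is smooth, so its symmetric Fourier partial sums $\varphi_N$ converge to it uniformly with all derivatives. Then $\varphi_N\circ\theta\in H$, and $\varphi_N\circ\theta\to f$ in $C^\infty(M)$. This proves Theorem 1. $\blacksquare$

**Remark.** The proof applies $Q$ only to functions $f$ with both $f$ and $-f$ in $H$. It therefore also applies to the smaller cone generated under this restriction, which is, up to an overall sign, the cone used in [P, §2.1].

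## 3. Fewer generators

### Proof of Theorem 2

Lemmas 1 and 2 and the table use only vectors of the cube with at most three nonzero entries. So (4) still holds.

The induction has one additional case: $\ell\in\{-1,0,1\}^n$ with $|\ell|_1\ge4$. Relabel so that $\ell_1=\ell_2=1$, and take the progressions $(s-e_j,\,s,\,s+e_j)$ for $1\le j\le n$. Each listed point $p$ is an initial frequency or appears in (4), and it satisfies $|\ell-p|_1\le|\ell|_1-1$. So Lemma 2 applies. $\blacksquare$

### Proof of Theorem 3

We use two classical facts: $M$ has a smooth embedding $y=(y_1,\dots,y_{2d})$ into $\mathbb R^{2d}$ [W], and $M$ carries a Morse function $f_1$ [M, §6].

**The space.** Choose a smooth function $f_2$ whose differential is nonzero at the finitely many critical points of $f_1$. Then $\rho=Q(f_1)+Q(f_2)$ is everywhere positive. Put $b=(f_1^2+f_2^2)/2$ and

$$
S=\operatorname{span}\{1,f_1,f_2,b\},\qquad
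T=\operatorname{span}\{\rho^{-1}y_i\,\sigma\tau:\ 1\le i\le2d,\ \sigma,\tau\in S\}.
$$

The ten products of pairs of generators of $S$ satisfy the relation $f_1^2+f_2^2=2b$, so $\dim T\le18d$. Let $t_1,\dots,t_r$ be a basis of $T$, and set

$$
E=S+T+\mathbb R\sum_{j=1}^rQ(t_j).
$$

Then $\dim E\le18d+5$.

Let $C$ be the closure of $H(E)$ in $C^\infty(M;\mathbb R)$. It is a convex cone, and $Q(C)\subset C$ by continuity. The vector space $V=C\cap(-C)$ contains $E$.

**Signs.** For each $i$,

$$
-Q(t_i)=-\sum_jQ(t_j)+\sum_{j\ne i}Q(t_j)\in C.
$$

For $u\in V$, the usual rescaling argument of geometric control then gives

$$
\pm2B(t_i,u)=\lim_{\varepsilon\downarrow0}\frac{Q(t_i\pm\varepsilon u)-Q(t_i)}{\varepsilon}\in C.
$$

Hence $B(T,V)\subset V$.

**Multiplication.** For all smooth $h$ and $u$,

$$
\rho\,hu=B(f_1h,f_1u)+B(f_2h,f_2u)-B(bh,u)-B(h,bu). \tag{5}
$$

This is a variant of the standard carré du champ formula $2uQ(f)=2B(uf,f)-B(u,f^2)$. To check it, expand by the Leibniz rule. The first two terms on the right add up to

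$$
\rho hu+2bB(h,u)+hB(b,u)+uB(h,b),
$$

and $B(bh,u)+B(h,bu)$ is the same expression without $\rho hu$.

Consider the vector space $J=\{u:Su\subset V\}$. It contains $1$ and is contained in $V$. Let $u\in J$ and $\sigma\in S$, and take $h=\rho^{-1}y_i\sigma$ in (5). Since $Sh\subset T$ and $Su\subset V$, every term on the right lies in $V$. Thus $\sigma y_iu\in V$ for all $\sigma\in S$, which means $y_iu\in J$.

It follows that $J$, and hence $C$, contains every polynomial in $y_1,\dots,y_{2d}$. Every smooth function on $M$ has the form $\varphi\circ y$ with $\varphi\in C^\infty(\mathbb R^{2d})$. By the Weierstrass theorem with derivatives, $\varphi$ is a limit of polynomials, uniformly with all derivatives on compact sets. Therefore $C=C^\infty(M;\mathbb R)$. $\blacksquare$
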